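\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\affY}{\hat{\mathbf{Y}}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\affg}{\hat{\mathfrak{g}}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\fra}{\mathfrak{a}}
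\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\bt}{\bar{t}}

\title{Simple quotients of the affine Yangian\\ and faithfulness of Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the center of the affine Yangian of type A and prove that its central quotients of nonzero level are simple.
In particular, every higher level Fock space is faithful modulo the center.
When the ratio of the two parameters is irrational, we classify all simple quotients.
Those which are not central quotients have level zero and are indexed by triples of nonnegative integers.
\end{abstract}

\section{Introduction}

This paper studies two-sided ideals of the affine Yangian $\affY$ of type $A_{N-1}^{(1)}$.
Guay \cite{G1} defined this algebra and constructed representations of level zero from modules over the degenerate double affine Hecke algebra.
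Representations of nonzero level come from quiver varieties \cite{V}, affine Laumon spaces \cite{FFNR}, the evaluation map \cite{G2,K2} and $W$-algebras \cite{U}.
Kodera \cite{K1} obtained an action on every higher level Fock space as a semi-infinite limit of Guay's construction.

Each of these constructions realizes some quotient of $\affY$, and one wants to know which.
In finite type the analogous quotients are small.
They are finite $W$-algebras and their relatives, cut out by explicit truncations \cite{BK}.
In affine type, faithfulness results for generic parameters or for whole families of modules are found in \cite{G2,BT,GRZ}, and in \cite{SV} for the affine Yangian of $\mathfrak{gl}_1$.
The closest precedent for our results is a theorem of Biswal-Sierra \cite{BS}: the enveloping algebra of an affine Lie algebra becomes simple when the level is specialized to a nonzero number.

We show that the affine Yangian has no truncation at nonzero level.
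Let $\ve_1,\ve_2$ be the parameters of $\affY$ and put $\hbar=\ve_1+\ve_2$.
We assume $N \geq 4$ and $\ve_1\ve_2\hbar \neq 0$.
Besides the level $c$, there is a second evident central element $c_1$.
For $\chi=(\chi_0,\chi_1) \in \bbC^2$, we put $\affY_\chi=\affY/(c-\chi_0,\,c_1-\chi_1)$.

\begin{thm}[Theorem \ref{thm:nonzero}]
The center of $\affY$ is $\bbC[c,c_1]$.
If $\chi_0 \neq 0$, then every two-sided ideal containing $c-\chi_0$ is generated by central elements, and $\affY_\chi$ is simple.
\end{thm}

Thus the annihilator of any higher level Fock space is generated by central elements, however reducible the module is.
The same holds for the kernel of the evaluation map.

At level zero there are more ideals, such as the annihilators of Guay's modules.
For each $\bn=(n_1,n_2,n_3) \in \bbZ_{\geq 0}^3$ we define an ideal $I(\bn)$ as the annihilator of an explicit module.
Our second result completes the list of simple quotients.

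\begin{thm}[Theorem \ref{thm:main}]
Suppose $\ve_1/\ve_2 \notin \bbQ$.
Then $\affY_\chi$ fails to be simple if and only if
\[
	\chi_0=0, \quad \chi_1=-n_1\ve_2-n_2\ve_1+Nn_3\,\ve_1\ve_2/\hbar
\]
for some $\bn \in \bbZ_{\geq 0}^3$.
The ideals $I(\bn)$ are pairwise distinct, and they are exactly the maximal ideals of $\affY$ which are not generated by central elements.
\end{thm}

The modules defining $I(\bn)$ are built from the vector representations of \cite{FJMM} and the difference operators of \cite{GKLO}.
In the case of $\mathfrak{gl}_1$, quotients labeled by three integers appear as the M2-brane algebras of Gaiotto-Rap\v{c}\'ak \cite{GR}.
Our contribution is that no other simple quotient exists.
We do not classify the non-maximal ideals of the exceptional algebras $\affY_\chi$, nor the ideals of level zero for rational $\ve_1/\ve_2$.

The proof has two parts.
First we use a Heisenberg subalgebra to show that a large subalgebra of $\affY$ has polynomial growth modulo any nonzero ideal of $\affY_\chi$.
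The use of leading monomials here follows Iyudu-Sierra \cite{IS} and Biswal-Sierra \cite{BS}.
This settles the case of nonzero level.
At level zero it implies that the Cartan currents become rational functions of bounded degree.
We then determine their zeros and poles by a combinatorial argument on a triangular lattice.

Section \ref{sec:Yangian} recalls the affine Yangian and constructs its Heisenberg subalgebra.
Section \ref{sec:growth} contains the growth estimate and the first theorem.
The ideals $I(\bn)$ are defined in Section \ref{sec:modules}, and the second theorem is proved in Section \ref{sec:classification}.

\section{Affine Yangian and Heisenberg subalgebra}\label{sec:Yangian}

\subsection{Affine Yangian}

Let $N \geq 4$, and let $\ve_1,\ve_2,\ve_3$ be nonzero complex numbers with sum zero.
We put $\hbar=-\ve_3$.
Let $(a_{ij})_{i,j \in \bbZ/N\bbZ}$ be the Cartan matrix of type $A_{N-1}^{(1)}$, and put $m_{ij}=\delta_{j,i-1}-\delta_{j,i+1}$.

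\begin{dfn}\label{dfn:Y}
The affine Yangian $\affY$ is the $\bbC$-algebra with generators $x_{i,r}^{\pm}, h_{i,r}$ ($i \in \bbZ/N\bbZ$, $r \geq 0$) and relations
\begin{gather*}
	[h_{i,r},h_{j,s}]=0, \quad [x_{i,r}^+,x_{j,s}^-]=\delta_{ij}h_{i,r+s}, \quad [h_{i,0},x_{j,s}^{\pm}]=\pm a_{ij}x_{j,s}^{\pm},\\
	[\xi_{i,r+1},x_{j,s}^{\pm}]-[\xi_{i,r},x_{j,s+1}^{\pm}]
	=\pm a_{ij}\frac{\hbar}{2}(\xi_{i,r}x_{j,s}^{\pm}+x_{j,s}^{\pm}\xi_{i,r})-m_{ij}\frac{\ve_1-\ve_2}{2}[\xi_{i,r},x_{j,s}^{\pm}]
\end{gather*}
for $\xi=h$ and $\xi=x^{\pm}$, together with
\[
	\sum_{w \in \mathfrak{S}_{1-a_{ij}}}[x_{i,r_{w(1)}}^{\pm},[\dots,[x_{i,r_{w(1-a_{ij})}}^{\pm},x_{j,s}^{\pm}]\dots]]=0 \quad (i \neq j).
\]
\end{dfn}

This is the presentation of \cite{K2}.
Up to a shift of generators it agrees with that of \cite{K1}, where $\beta=\hbar/2-N(\ve_1-\ve_2)/4$.
Let $\affY^{\pm}$ and $\affY^0$ be the subalgebras generated by the $x_{i,r}^{\pm}$ and by the $h_{i,r}$.
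The element $\tilde{h}_{i,1}=h_{i,1}-\hbar h_{i,0}^2/2$ satisfies
\begin{equation}\label{eq:htilde}
	[\tilde{h}_{i,1},x_{j,r}^{\pm}]=\pm a_{ij}\Big(x_{j,r+1}^{\pm}-m_{ij}\frac{\ve_1-\ve_2}{2}x_{j,r}^{\pm}\Big).
\end{equation}
Hence the $x_{i,0}^{\pm}$ and $\tilde{h}_{i,1}$ generate $\affY$, and
\[
	c=\sum_i h_{i,0}, \quad c_1=\sum_i \tilde{h}_{i,1}
\]
are central.
A check on these generators shows that $\ad x_{i,0}^{\pm}$ is locally nilpotent.

We rewrite the relations with symbolic variables.
A polynomial in $z_1,\dots,z_n$ placed in front of a word $x_{i_1}^{\pm}(z_1)\cdots x_{i_n}^{\pm}(z_n)$ denotes the element obtained by replacing $z_a^r x_{i_a}^{\pm}(z_a)$ with $x_{i_a,r}^{\pm}$.
We write $x_i^{\pm}[f]$ for $f(z)x_i^{\pm}(z)$.
Put $\psi_i(u)=1+\hbar\sum_r h_{i,r}u^{-r-1}$ and
\[
	g_{ii}(u)=\frac{u+\hbar}{u-\hbar}, \quad g_{i,i+1}(u)=\frac{u-\ve_1}{u+\ve_2}, \quad g_{i,i-1}(u)=\frac{u-\ve_2}{u+\ve_1},
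\]
with $g_{ij}=1$ otherwise.
Then $g_{ij}(u)g_{ji}(-u)=1$, and we have
\begin{align}
	\psi_i(u)x_j^{\pm}(z)&=g_{ij}(u-z)^{\pm1}x_j^{\pm}(z)\psi_i(u), \label{eq:hx}\\
	x_i^{\pm}(z)x_j^{\pm}(w)&=g_{ij}(z-w)^{\pm1}x_j^{\pm}(w)x_i^{\pm}(z), \label{eq:xx}\\
	[x_i^+[f],x_j^-[f']]&=\delta_{ij}\hbar^{-1}\Res_u f(u)f'(u)\psi_i(u). \label{eq:+-}
\end{align}
Here (\ref{eq:hx}) is expanded in $u^{-1}$, (\ref{eq:xx}) is read after clearing the denominator, and $\Res_u$ is the coefficient of $u^{-1}$.

For a commutative $\bbC$-algebra $R$, put $\Gamma_R=\bbZ/N\bbZ \times R$.
We call the first coordinate the color and the second the position.
Put
\[
	e_1=(-1,\ve_1), \quad e_2=(1,\ve_2), \quad e_3=(0,\ve_3),
\]
so that $e_1+e_2+e_3=0$.
For $\gamma=(j,z)$, put $A(\gamma)=(g_{ij}(u-z))_i$.
This tuple of rational functions has zeros at the three points $\gamma+e_k$ and poles at the three points $\gamma-e_k$.

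\begin{lem}\label{lem:p}
There exist $p_{i,r} \in \affY^0$ such that $[p_{i,r},x_{j,s}^{\pm}]=\pm\delta_{ij}x_{j,r+s}^{\pm}$.
\end{lem}

\begin{proof}
Regard an $N$-tuple of polynomials $\varphi$ as a function on $\Gamma_{\bbC}$, and let $T_k$ be the translation by $e_k$.
By (\ref{eq:hx}), the commutator with $\sum_i \Res_u \varphi_i(u)\partial_u\log\psi_i(u)$ multiplies $x_j^{\pm}(z)$ by the value at $(j,z)$ of
\[
	\pm\sum_k(T_k-T_k^{-1})\varphi=\mp(1-T_1)(1-T_2)(1-T_3)\varphi.
\]
The operator $1-T_k^N$ is a difference operator with nonzero step $N\ve_k$, so it is surjective on polynomials.
Hence each $1-T_k$ is surjective.
\end{proof}

The eigenvalue of $\ad p_{0,0}$ will be called the $t$-degree.
Every two-sided ideal is graded by it.

\subsection{PBW theorem}

Put $\frg=\mathfrak{sl}_N$ and $\mathcal{A}=\bbC[s,t^{\pm1}]$.
Let $\frt=\frg\otimes\mathcal{A}\oplus\Omega^1_{\mathcal{A}}/d\mathcal{A}$ be the Lie algebra in which the second summand is central and
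\[
	[X\otimes f,Y\otimes g]=[X,Y]\otimes fg+\tr(XY)\,g\,df.
\]
Define a linear map $\omega$ on $\mathcal{A}$ by $\omega(s^rt^l)=s^{r+1}t^{l-1}dt/(r+1)$, so that $d\omega(f)=f\,ds\wedge dt/t$.
The center of $\frt$ has a basis consisting of $dt/t$ and the $\omega(s^rt^l)$.
Vector fields act on $\frt$ by derivations.
A vector field $\xi$ preserving $ds\wedge dt/t$ satisfies $\xi\omega(f)\equiv\omega(\xi f)$ modulo $dt/t$.
We denote by $\affg$ the affine Lie algebra $\frg[t^{\pm1}]\oplus\bbC\,dt/t$.

An iterated commutator of the generators $x_{i,r}^{\pm},h_{i,r}$ will be called a Lie word.
We use the following known results.

\begin{thm}\label{thm:PBW}
\begin{enumerate}
\item {\rm(\cite{MRY}, \cite[Proposition 4.4]{GRW})}
The Lie algebra defined by the relations of Definition \ref{dfn:Y} with $\ve_1=\ve_2=0$ is isomorphic to $\frt$.
The isomorphism sends $x_{i,r}^+,x_{i,r}^-$ to $E_{i,i+1}\otimes s^r,E_{i+1,i}\otimes s^r$ for $i\neq0$, and to $E_{N1}\otimes s^rt,E_{1N}\otimes s^rt^{-1}$ for $i=0$.
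\item {\rm(\cite{G2})}
Choose Lie words which give a basis of $\frt$.
Then the ordered monomials in them form a basis of $\affY$.
\end{enumerate}
\end{thm}

This is the only place where we need $N\geq4$ rather than $N\geq3$.
By the usual argument for Serre presentations, the subalgebra $\frt^{\pm}$ generated by the $x_{i,r}^{\pm}$ is defined by the relations involving only these generators; see also \cite{E}.

Give the degree $2r+1$ to a Lie word whose second indices add up to $r$.
Let $\affY_{\leq m}$ be the span of the products of Lie words of total degree at most $m$.
Then $[\affY_{\leq m},\affY_{\leq n}]\subset\affY_{\leq m+n-1}$, so $\gr\affY$ is a Poisson algebra.
In each defining relation, the terms involving $\ve_1,\ve_2$ have lower degree than the others.
Hence Theorem \ref{thm:PBW} gives
\[
	\gr\affY=S(\frt).
\]
The image of an element in $\gr\affY$ is called its symbol.
The symbols of $c$ and $c_1$ are $dt/t$ and $\omega(1)$, and $\gr\affY_\chi$ is the quotient of $S(\frt)$ by these two elements.
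The space $\affY_{\leq1}$ is $\bbC\oplus\affg$, and $\affY_{\leq2}$ is spanned by the products of at most two elements of $\affg$.

Suppose that a derivation of $\affY$ sends each $x_{i,0}^{\pm}$ into $\affY_{\leq1+e}$ and each $\tilde{h}_{i,1}$ into $\affY_{\leq3+e}$.
By (\ref{eq:htilde}) it sends $\affY_{\leq m}$ into $\affY_{\leq m+e}$ for all $m$.
We say that it has degree $e$, and call the induced Poisson derivation of $S(\frt)$ its symbol.
For example, $\ad p_{0,1}$ has degree $2$ and symbol $st\partial_t$.

\subsection{Heisenberg subalgebra}

The Heisenberg subalgebra of $\affY$ is familiar from Fock spaces and from $W$-algebras; see \cite{GRZ}.
We construct it directly, since we need its precise relation to the filtration.

\begin{prop}\label{prop:Heis}
There exist elements $B_n$ $(n\neq0)$ with the following properties.
\begin{enumerate}
\item $B_n$ has $t$-degree $n$ and lies in $\affY^{\pm}\cap\affY_{\leq3}$ for $\pm n>0$. Its symbol is a nonzero multiple of $\omega(t^n)$.
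\item The derivation $\ad B_n$ has degree $-2$ and symbol $t^n\partial_s$.
\item $B_n$ commutes with $\affg$, and $[B_m,B_n]=\delta_{m+n,0}\,\kappa_m c$ with $\kappa_m\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal{W}$ be the free $\bbC[z_0,\dots,z_{N-1}]$-module on the orderings of the $N$ letters $x_i=x_i^+(z_i)$.
Its elements represent elements of $\affY^+$.
Put $y_i=z_i-z_{i+1}$.
Given an ordering, put $\lambda_i=y_i-\ve_1$ if $x_i$ is to the left of $x_{i+1}$, and $\lambda_i=y_i+\ve_2$ otherwise.
Let $F\colon\mathcal{W}\to\bbC[z_0,\dots,z_{N-1}]$ be the module homomorphism sending an ordering to $\prod_i\lambda_i$.

By (\ref{eq:xx}), each of $x_ix_{i+1}$ and $x_{i+1}x_i$ equals $\lambda_i\hbar^{-1}[x_{i+1},x_i]$.
If we delete the letter $x_j$, the remaining letters form a chain.
In any ordering of a chain, a given pair $x_i,x_{i+1}$ can be made adjacent by commuting letters.
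Hence any ordering of the remaining letters equals
\[
	\Big(\prod_{i\neq j-1,j}\lambda_i\Big)w_j, \quad \text{where } w_j=\hbar^{2-N}[x_{j-1},[\dots,[x_{j+2},x_{j+1}]\dots]].
\]
Now let $X\in\mathcal{W}$.
We apply (\ref{eq:+-}) and move $\psi_j$ to the left by (\ref{eq:hx}).
This gives
\begin{equation}\label{eq:res}
	\hbar[X,x_{j,r}^-]=\Res_{z_j}\frac{z_j^r\,\psi_j(z_j)\,F(X)}{(y_{j-1}+\ve_2)(y_j-\ve_1)}\,w_j.
\end{equation}

If $F(X)$ is constant, the right-hand side vanishes for $r=0$.
Since $X$ commutes with $h_{j,0}$ and $\ad x_{j,0}^+$ is locally nilpotent, $X$ then commutes with $x_{j,0}^+$ as well.
So $X$ commutes with $\affg$.
By (\ref{eq:htilde}), $\ad\tilde{h}_{i,1}$ acts on $\mathcal{W}$ as multiplication by $y_i-y_{i-1}$, and hence preserves $\ker F$.
Applying it repeatedly, we see that the elements of $\ker F$ commute with all $x_{j,r}^{\pm}$, so they are central.
They have $t$-degree one.
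Therefore they vanish in $\affY$.

The elements $[x_j,w_j]$ are nonzero elements of $\affg$, and $F([x_j,w_j])=\hbar(y_j-y_{j-1})$.
Since $\sum_iy_i=0$, there are linear combinations $b_i$ of them with $F(b_i)=y_i$.
We also have $F(w_1x_1)=(y_0-\ve_1)(y_1+\ve_2)$.
Hence
\[
	B=(\ve_1\ve_2)^{-1}(y_0b_1+\ve_2b_0-\ve_1b_1-w_1x_1)
\]
satisfies $F(B)=1$.
It commutes with $\affg$.
Comparing the values of $F$, we get
\[
	[\tilde{h}_{i,1},B]=\hbar^{-1}[x_i,w_i]\in\affg\setminus\{0\}.
\]
So $\ad B$ has degree $-2$.
Its symbol kills $\affg$ and restricts to a nonzero $\frg$-homomorphism $\frg\otimes s\to\frg\otimes t$.
Thus it is a nonzero multiple of $t\partial_s$.
The element $B$ is not in $\affY_{\leq2}$, since the center of $U(\affg)$ is $\bbC[c]$ \cite{CI}.
By the formula for $B$, its symbol lies in $\frt$.
The symbol is $\frg$-invariant, so it is a multiple of $\omega(t)$.

We define $B_1$ by rescaling $B$.
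The element $L=[p_{0,1},B_1]$ lies in $\affY^+$, and $\ad L$ has degree zero and symbol $\xi=st\partial_s-t^2\partial_t$.
We have $[\xi,t^n\partial_s]=-(n+1)t^{n+1}\partial_s$ and $\xi(t^n)=-nt^{n+1}$.
So $B_{n+1}=-[L,B_n]/(n+1)$ satisfies (i) and (ii).
For negative $n$, we apply the anti-automorphism which exchanges $x_{i,r}^{\pm}$ and fixes $h_{i,r}$, and rescale.

By (ii), $B_n$ commutes with $\affY_{\leq1}$.
Hence $[B_m,B_n]$ lies in $\affY_{\leq1}$ and commutes with $\affg$, so it lies in $\bbC\oplus\bbC c$.
It is zero unless $m+n=0$, by the $t$-degree.
It has no constant term, because it vanishes on the trivial module.
Finally $t^m\partial_s$ sends $\omega(t^{-m})$ to $dt/t$, which shows $\kappa_m\neq0$.
\end{proof}

\section{Growth of proper quotients}\label{sec:growth}

In this section $\chi$ is arbitrary and $I$ is a nonzero proper two-sided ideal of $\affY_\chi$.
We put $E=E_{12}$ and $H=E_{11}-E_{22}$.

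For a commutative ring $R$, we identify $S^m(R)$ with the symmetric functions of $m$ points of $\Spec R$.
The derivation of $S(R)$ induced by multiplication by $f\in R$ acts on $S^m(R)$ as multiplication by the power sum of $f$.
These power sums generate the ring of symmetric functions.

\subsection{Reduction to a root subalgebra}

\begin{lem}\label{lem:root}
The ideal $I$ contains a nonzero element of $S^m(E\otimes\bbC[t])$ for some $m\geq1$.
\end{lem}

\begin{proof}
Let $\mathcal{B}$ be the subalgebra of $\affY_\chi$ generated by the $B_n$.
It is a Weyl algebra if $\chi_0\neq0$, and a polynomial ring if $\chi_0=0$.
Put $U=U(\affg)/(c-\chi_0)$.
By the PBW theorem, $U\otimes\mathcal{B}$ is a subalgebra of $\affY_\chi$.

\emph{Step 1.}
We claim that an element $X$ which commutes with $B_n$ for all large $n$ lies in $U\otimes\mathcal{B}$.
The symbol of $X$ is a polynomial in finitely many variables $Y\otimes s^rt^l$ and $\omega(s^rt^l)$, where $Y$ runs over a basis of $\frg$.
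It is killed by $t^n\partial_s$.
For large $n$, this derivation sends the variables with $r>0$ to nonzero multiples of distinct variables which do not occur in the symbol.
Hence the symbol involves only variables with $r=0$.
We subtract an element of $U\otimes\mathcal{B}$ with the same symbol.
That element also commutes with $B_n$ for large $n$, so the claim follows by induction on the degree.

A nonzero element of $I$ of minimal degree commutes with all $B_n$.
So $I$ meets $U\otimes\mathcal{B}$ nontrivially.
If $\chi_0\neq0$, taking commutators with the $B_n$ gives a nonzero element of $I\cap U$.
Put $\mathcal{B}'=\bbC$ if $\chi_0\neq0$, and $\mathcal{B}'=\mathcal{B}$ if $\chi_0=0$.

\emph{Step 2.}
Put $S=S(E\otimes\bbC[t^{\pm1}])\subset U$.
We show that $I$ meets $S\otimes\mathcal{B}'$ nontrivially.
Take a nonzero element of $I\cap(U\otimes\mathcal{B}')$, and let $m$ be its length in the PBW filtration of $U$.
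Its top term is a nonzero function on $(\bbC^{\times})^m\times\Spec\mathcal{B}'$ with values in $\frg^{\otimes m}$.
Choose a point where it does not vanish and where $t_1,\dots,t_m$ are distinct.
At this point $\frg[t^{\pm1}]$ acts on $\frg^{\otimes m}$ through $\frg^{\oplus m}$, hence irreducibly.
So $I$ contains an element of length $m$ whose top term has a nonzero component along $E^{\otimes m}$.
The component of this element on which $\ad H$ acts by $2m$ is nonzero, and lies in $I$ and in $S\otimes\mathcal{B}'$.

\emph{Step 3.}
We show $I\cap S\neq0$.
We may assume $\chi_0=0$.
The commutative algebra $S\otimes\mathcal{B}$ is preserved by the derivations
\[
	\delta_l=\tfrac12\ad(H\otimes t^l), \quad \eta=\ad x_{1,1}^+.
\]
Indeed, $\delta_l$ kills $B_n$ and sends $E\otimes t^n$ to $E\otimes t^{n+l}$.
We have $\eta(B_n)=-E\otimes t^n$ by Proposition \ref{prop:Heis}.
The element $\eta(E\otimes t^n)$ lies in $\affY_{\leq2}$, because $[E\otimes s,E\otimes t^n]=0$ in $\frt$.
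As $\ad H$ acts on it by $4$, it lies in $S$.

Let $Q$ be the fraction field of $S$.
The ideal of $Q\otimes\mathcal{B}$ generated by $I\cap(S\otimes\mathcal{B})$ is nonzero and stable under $\delta_l$ and $\eta$.
Fix a well-ordering of the monomials in the $B_n$ which refines the total degree.
Let $X$ be a monic element of this ideal with minimal leading monomial.
Then $\delta_lX=\eta X=0$ by minimality.
For large $l$, the derivation $\delta_l$ produces new variables as in Step 1.
So the coefficients of $X$ lie in $\bbC$.
Then $0=\eta X=-\sum_n(E\otimes t^n)\,\partial X/\partial B_n$ shows $X=1$.
Clearing denominators gives $I\cap S\neq0$.

The space $I\cap S$ is graded by length, and $I\cap S^m(E\otimes\bbC[t^{\pm1}])$ is stable under all $\delta_l$.
So we can multiply its elements by a power of $t_1\cdots t_m$.
Finally $m\geq1$, since $I$ is proper.
\end{proof}

\subsection{Polynomial growth}

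Let $\bD$ be the subalgebra of $\affY$ generated by all the generators except $x_{0,0}^-$.
It is a version of Guay's deformed double current algebra \cite{G2}, and it contains $\affY^0$ and $\affY^+$.
Put $\bt=s/t$.
The corresponding subalgebra of $\frt$ is
\[
	\frd=\frg\otimes\bbC[t,\bt]\oplus\bbC\,dt/t\oplus\omega(\bbC[t,\bt]).
\]

We have $\gr\bD=S(\frd)$.
To see this, note that the shift $x_{0,r}^-\mapsto x_{0,r+1}^-$ preserves the defining relations of $\frt^-$.
It embeds $\frt^-$ in $\frd$ by the substitution $t^{-1}\mapsto\bt$.
By the triangular decomposition, $\frd$ is therefore defined by those relations of $\frt$ which involve only its generators.
So the ordered monomials in Lie words giving a basis of $\frd$ span $\bD$.
They are part of a PBW basis of $\affY$.

We now filter $\bD$ by the sum of the degree and the $t$-degree.
For homogeneous $f\in\bbC[t,\bt]$, the elements $X\otimes f$ and $\omega(f)$ then have degrees $\deg f+1$ and $\deg f+3$.
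Thus the filtered pieces are finite-dimensional.

\begin{lem}\label{lem:count}
Let $J$ be an ideal of $S(\bbC[t,\bt])$, and let $\Phi$ be a nonzero homogeneous symmetric polynomial in $m\geq1$ variables.
Suppose that $J$ contains $\Phi(t_1,\dots,t_m)f$ and $\Phi(\bt_1,\dots,\bt_m)f$ for all symmetric functions $f$ of $m$ points.
Give the letter $t^a\bt^b$ the degree $a+b+e$, with $e>0$ fixed.
Then the quotient by $J$ has polynomial growth.
\end{lem}

\begin{proof}
Order the letters lexicographically by $(a,b)$.
Write a monomial as a weakly decreasing sequence of letters, and order the monomials of a given length lexicographically.
This order is compatible with multiplication.
Let $M=\deg\Phi$.
The leading monomial of a product of two symmetric functions is obtained by adding exponents.
So a product of $m$ letters is the leading monomial of one of the given elements of $J$ in each of the following cases:
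\begin{itemize}
\item the exponents $a$ are at least $M$ and differ pairwise by more than $M$;
\item the exponents $a$ are all equal, and the exponents $b$ are at least $M$ and differ pairwise by more than $M$.
\end{itemize}
The quotient is spanned by the monomials divisible by no such product.
Such a monomial involves at most $C=(m+1)^2(M+1)^2$ distinct letters.
The number of these monomials of degree at most $n$ is $O(n^{3C})$.
\end{proof}

\begin{prop}\label{prop:growth}
The image of $\bD$ in $\affY_\chi/I$ has polynomial growth.
In particular, there is an integer $n$ such that any $n$ commuting elements of $\bD$ are algebraically dependent modulo $I$.
\end{prop}

\begin{proof}
The associated graded algebra of the image is $S(\frd)/J$ for a proper Poisson ideal $J$.
The elements $p_{0,1}$, $B_1$ and $[p_{0,1},B_{-1}]$ lie in $\bD$.
For the last one, note that each word in $B_{-1}$ has exactly one letter of color zero, and $\ad p_{0,1}$ raises its index.
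So $J$ is stable under the symbols of the three corresponding derivations.
Let $\partial,\bar{\partial}$ be the partial derivatives in the coordinates $(t,\bt)$.
The three symbols are
\[
	t\bt\,(t\partial-\bt\bar{\partial}), \quad \bar{\partial}, \quad -\partial.
\]
Their commutators include $t\bar{\partial}$ and $\bt\partial$.
Thus $J$ is stable under $SL_2$ acting on $(t,\bt)$.
It is also stable under $SL_N$.

By Lemma \ref{lem:root}, $J$ contains a nonzero homogeneous element $\Phi(t_1,\dots,t_m)$ of $S^m(E\otimes\bbC[t])$.
Brackets with $H\otimes\bbC[t,\bt]$ multiply it by arbitrary symmetric functions, and $SL_2$ exchanges $t$ and $\bt$ up to sign.
By Lemma \ref{lem:count}, the image of $S(E\otimes\bbC[t,\bt])$ has polynomial growth.
The conjugates of $E$ span $\frg$, so the same holds for the image of $S(\frg\otimes\bbC[t,\bt])$.

It remains to treat the central variables.
The algebra $S(H\otimes t\bbC[t])$ does not have polynomial growth, so it contains a nonzero element of $J$, homogeneous for the $t$-degree.
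Let $\Psi(t_1,\dots,t_{m'})$ be its component of maximal length $m'\geq1$.
For $g\in\bbC[t]$, the bracket with $H\otimes f$ sends $H\otimes g$ to $\pm2\omega(\partial g\,\bar{\partial}f)$, with a fixed sign, and it kills the central variables.
Apply $m'$ such brackets.
The components of smaller length are killed, and we find that $J$ contains the elements
\[
	(\partial_1\cdots\partial_{m'}\Psi)\cdot(\bar{\partial}_1\cdots\bar{\partial}_{m'}f)\in S^{m'}(\omega(\bbC[t,\bt]))
\]
for all symmetric functions $f$.
The first factor is nonzero, since $t_1\cdots t_{m'}$ divides $\Psi$.
The second factor is an arbitrary symmetric function.
Using $SL_2$ again, we can apply Lemma \ref{lem:count} to $S(\omega(\bbC[t,\bt]))$.
\end{proof}

\subsection{Nonzero level}

\begin{thm}\label{thm:nonzero}
The center of $\affY$ is $\bbC[c,c_1]$.
If $\chi_0\neq0$, then every two-sided ideal containing $c-\chi_0$ is generated by central elements, and $\affY_\chi$ is simple.
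\end{thm}

\begin{proof}
Suppose $\chi_0\neq0$, and let $I$ be a nonzero proper ideal of $\affY_\chi$.
The elements $B_1,B_2,\dots$ commute and lie in $\bD$.
By Proposition \ref{prop:growth}, a nonzero polynomial in them lies in $I$.
The commutator with $B_{-n}$ acts on it as a nonzero multiple of $\partial/\partial B_n$.
Hence $1\in I$, a contradiction.
So $\affY_\chi$ is simple.
Its center is a field of countable dimension over $\bbC$, and hence equals $\bbC$.

The algebra $\affY$ is free over $\bbC[c,c_1]$, with a basis containing $1$.
The other coordinates of a central element vanish at all $\chi$ with $\chi_0\neq0$, so they are zero.
This determines the center.

The assignment $x_{i,r}^{\pm}\mapsto rx_{i,r-1}^{\pm}$, $h_{i,r}\mapsto rh_{i,r-1}$ defines a locally nilpotent derivation of $\affY$ which sends $c_1$ to $c$.
By Taylor's formula, $\affY/(c-\chi_0)$ is the tensor product of $\bbC[c_1]$ with the kernel of this derivation, and the kernel is isomorphic to $\affY_\chi$.
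Since $\affY_\chi$ is central simple, every ideal of the tensor product is generated by a polynomial in $c_1$.
\end{proof}

\begin{cor}
The kernel of any algebra homomorphism from $\affY$ which sends $c$ to a nonzero scalar is generated by central elements.
This applies to the action on each level $L$ Fock space $F(\underline{c})$ of \cite{K1}, and to the evaluation maps of \cite{G2,K2}.
\end{cor}

\section{Representations of level zero}\label{sec:modules}

From now on we assume $\ve_1/\ve_2\notin\bbQ$.

\subsection{Columns}

An $\ell$-weight over a commutative $\bbC$-algebra $R$ is a homomorphism $\affY^0\to R$.
We identify it with the tuple $\psi$ of the images of the series $\psi_i(u)$.

Let $K\supset\bbC$ be an algebraically closed field.
A tuple $\psi$ of rational functions over $K$ has a divisor $\dv\psi\in\bbZ[\Gamma_K]$, whose coefficient at $(i,a)$ is the order of $\psi_i$ at $a$.
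We call a point with positive coefficient a zero, and a point with negative coefficient a pole.
Let $\Lambda\subset\Gamma_K$ be the subgroup generated by $e_1,e_2,e_3$.
By our assumption it is free of rank two.
Writing $q_k$ for the translation by $e_k$, we see that $\bbZ[\Gamma_K]$ is a free module over $\bbZ[\Lambda]=\bbZ[q_1^{\pm1},q_2^{\pm1}]$.
We have
\[
	\dv A(\gamma)=\Delta[\gamma], \quad \Delta=\sum_k(q_k-q_k^{-1})=-(1-q_1)(1-q_2)(1-q_3).
\]

\begin{dfn}
Let $\{k,l,m\}=\{1,2,3\}$.
A column of type $k$ is a divisor of the form $C_k(\gamma)=-(1-q_l)(1-q_m)[\gamma]$.
\end{dfn}

The column $C_k(\gamma)$ has simple poles at $\gamma$ and $\gamma-e_k$, and
\begin{equation}\label{eq:step}
	C_k(\gamma+e_k)=C_k(\gamma)-\Delta[\gamma].
\end{equation}

\begin{lem}\label{lem:type}
A divisor which is a sum of columns determines the number of columns of each type in the sum.
In particular, a nonempty sum of columns is nonzero.
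\end{lem}

\begin{proof}
Modulo $1-q_k$, only the columns of type $k$ survive.
Their sum is $-(1-q_l)(1-q_l^{-1})\sum[\gamma]$, and the first two factors are not zero divisors on $\bbZ[\Gamma_K/\bbZ e_k]$.
So the class of $\sum[\gamma]$ is determined, and hence so is its number of terms.
\end{proof}

\subsection{The modules $M(\bn)$}

Fix $\bn=(n_1,n_2,n_3)$ and put $d=n_1+n_2+Nn_3$.
Suppose that $K$ contains elements $\xi_1,\dots,\xi_d$ which are algebraically independent over $\bbC$.
Assign to each $p=1,\dots,d$ a type $k(p)$ and a color $i_p$ as follows.
There are $n_1$ indices of type $1$ and $n_2$ indices of type $2$, all of color zero.
There are $n_3$ indices of type $3$ of each color.

Let $M(\bn)$ be the $K$-vector space with basis $|\gamma\rangle$, where $\gamma=(\gamma_1,\dots,\gamma_d)$ and $\gamma_p\in(i_p,\xi_p)+\bbZ e_{k(p)}$.
Let $\psi^{(p)}$ be the tuple of monic rational functions with divisor $C_{k(p)}(\gamma_p)$.
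Each component of $\psi^{\gamma}=\prod_p\psi^{(p)}$ tends to $1$ at infinity.
We let $\affY^0$ act on $|\gamma\rangle$ by the $\ell$-weight $\psi^{\gamma}$.
If $\gamma_p=(i,a)$ and $\gamma'$ is obtained from $\gamma$ by adding $e_{k(p)}$ to $\gamma_p$, we put
\begin{align*}
	\langle\gamma'|x_{i,r}^-|\gamma\rangle&=a^r\hbar^{-1}\Big(\Res_{u=a}\psi_i^{(p)}(u)\Big)\prod_{q>p}\psi_i^{(q)}(a),\\
	\langle\gamma|x_{i,r}^+|\gamma'\rangle&=a^r\prod_{q<p}\psi_i^{(q)}(a).
\end{align*}
All other matrix elements are zero.
We say that this transition takes place at the point $(i,a)$.

\begin{prop}\label{prop:module}
These formulas define an action of $\affY$ on $M(\bn)$, in which
\begin{equation}\label{eq:central}
	c=0, \quad c_1=-n_1\ve_2-n_2\ve_1+Nn_3\,\ve_1\ve_2/\hbar.
\end{equation}
\end{prop}

\begin{proof}
The relation (\ref{eq:hx}) follows from (\ref{eq:step}).
The diagonal part of (\ref{eq:+-}) is the residue theorem for $\psi_i^{\gamma}$.
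Here we use that a transition at $(i,a)$ changes the sign of the residue at $a$, because $g_{ii}(0)=-1$.
For two transitions in different columns, (\ref{eq:xx}) and (\ref{eq:+-}) follow from (\ref{eq:step}) and $g_{ij}(u)g_{ji}(-u)=1$.
Two transitions of the same sign in one column can occur in only one order, and the coefficient of that order in (\ref{eq:xx}) vanishes.
This also gives the Serre relations for $a_{ij}=0$.

Consider the cubic Serre relation for $x^+$; the case of $x^-$ is symmetric.
A matrix element involves two points of color $i$ at $z_1,z_2$ and one point of color $j$ at $w$.
At most two of them belong to the same column.
Write $g_{ij}(z_a-w)=\alpha_a/(\alpha_a+\hbar)$ with $\alpha_a$ monic in $z_a$.
To an ordering of the three points, attach the product of the following factors.
We take $(z_a-z_b+\hbar)/(z_a-z_b)$ if $z_a$ is to the left of $z_b$.
We take $\alpha_a$ if $z_a$ is to the left of $w$, and $\alpha_a+\hbar$ otherwise.
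This product vanishes for the orderings which cannot occur.
The other orderings are connected by exchanges of adjacent points from different columns.
So by (\ref{eq:xx}), the contributions of all orderings are proportional to these products.
The relation follows because
\[
	\frac{z_1-z_2+\hbar}{z_1-z_2}\Big(\alpha_1\alpha_2-2\alpha_1(\alpha_2+\hbar)+(\alpha_1+\hbar)(\alpha_2+\hbar)\Big)
	=\hbar\,\frac{\hbar^2-(z_1-z_2)^2}{z_1-z_2}
\]
is antisymmetric in $z_1,z_2$.

On an $\ell$-weight with divisor $\nu$, we have $\hbar c=-\sum\nu(i,a)a$ and $\hbar c_1=-\frac12\sum\nu(i,a)a^2$.
A column of type $k$ contributes $0$ to the former and $\ve_l\ve_m$ to the latter.
This gives (\ref{eq:central}).
\end{proof}

Let $I(\bn)\subset\affY$ be the annihilator of $M(\bn)$.
It does not depend on $K$.
For each of the finitely many colorings of the columns, letting their positions be variables gives a homomorphism $\affY^0\to\bbC[\xi_1,\dots,\xi_d]$.
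The ideal $I(\bn)\cap\affY^0$ is the intersection of their kernels.
Since $\affY^0$ is a polynomial ring in infinitely many variables, $I(\bn)$ is strictly larger than the ideal generated by the relations (\ref{eq:central}).

\begin{rem}
The module $M(0,n,0)$ is a tensor product of $n$ vector representations, which is the kind of module produced by Guay's functor.
Type $1$ corresponds to the dual vector representation, and type $3$ to the difference operators of \cite{GKLO}.
We will not use these interpretations.
\end{rem}

\begin{lem}\label{lem:distinct}
If $I(\bn)\subset I(\bn')$, then $\bn=\bn'$.
\end{lem}

\begin{proof}
An $\ell$-weight $\psi'$ of $M(\bn')$ factors through the image $R\subset\bbC[\xi_1,\dots,\xi_d]$ of one of the above homomorphisms for $\bn$.
We claim that each $\xi_p$ is integral over $R$.
Granting this, $\psi'$ extends to $\bbC[\xi_1,\dots,\xi_d]$ after a field extension.
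Then $\dv\psi'$ is a sum of columns in the numbers prescribed by $\bn$, and Lemma \ref{lem:type} applies.

Suppose that the claim fails.
Then some valuation of $\bbC(\xi_1,\dots,\xi_d)$ satisfies $|R|\leq1$ and $\rho=\max_p|\xi_p|>1$.
The elements bounded by a power of $\rho$ form a valuation ring which contains all $\xi_p$.
Its residue field inherits a real non-archimedean absolute value with $|R|\leq1$ and $\max_p|\xi_p|>1$.
Over this field, the coefficients of each $\psi_i(u)$ have absolute value at most one.
So $\psi_i$ has no zero or pole in $|u|>1$.
Hence the columns with $|\xi_p|>1$ add up to zero, contradicting Lemma \ref{lem:type}.
\end{proof}

\section{Simple quotients of level zero}\label{sec:classification}

\subsection{Main Theorem}

The rest of the paper is devoted to the following statement.

\begin{prop}\label{prop:key}
Let $I$ be a proper two-sided ideal of $\affY$ which strictly contains $(c,\,c_1-\chi_1)$.
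Then $I\subset I(\bn)$ for some $\bn$.
\end{prop}

We first deduce the classification from it.

\begin{thm}\label{thm:main}
Suppose $\ve_1/\ve_2\notin\bbQ$.
Then $\affY_\chi$ fails to be simple if and only if $\chi$ is given by {\rm(\ref{eq:central})} for some $\bn\in\bbZ_{\geq0}^3$.
The ideals $I(\bn)$ are pairwise distinct, and they are exactly the maximal ideals of $\affY$ which are not generated by central elements.
\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{thm:nonzero}, Proposition \ref{prop:key} and the properties of $I(\bn)$ above.
A simple quotient of $\affY$ has center $\bbC$, so it is a quotient of some $\affY_\chi$.
Hence a maximal ideal which is not generated by central elements is one of the $I(\bn)$.
Conversely, a maximal ideal containing $I(\bn)$ is of the form $I(\bn')$, and $\bn'=\bn$ by Lemma \ref{lem:distinct}.
The same lemma shows that these ideals are distinct.
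\end{proof}

\subsection{Rationality of $\ell$-weights}

Let $I$ be as in Proposition \ref{prop:key}.
Put $\fra=I\cap\affY^0$ and $Z=\Spec(\affY^0/\fra)$.
For an $\ell$-weight $\psi$ over $R$, let $v_\psi$ be the vector $1\otimes1$ of $(\affY/I)\otimes_{\affY^0}R$.
We call $\psi$ effective if $r\mapsto rv_\psi$ is injective on $R$.
An effective $\ell$-weight kills $\fra$.

\begin{lem}\label{lem:minimal}
If $\frp$ is a minimal prime over $\fra$, then the $\ell$-weight over the residue field of $\frp$ is effective.
\end{lem}

\begin{proof}
Otherwise $f\equiv\sum_jX_jf_j$ modulo $I$, for some $f\in\affY^0\setminus\frp$ and finitely many $f_j\in\frp$.
By the minimality of $\frp$, there are $f'\in\affY^0\setminus\frp$ and $m\geq1$ such that $f'$ times any monomial of degree $m$ in the $f_j$ lies in $\fra$.
Multiply the congruence on the right by $f'$ times a monomial of degree $m-1$.
We see that $ff'$ has the same property for $m-1$.
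Repeating this gives an element of $\fra$ outside $\frp$, which is absurd.
\end{proof}

Let $v$ be a vector in an $\affY\otimes R$-module on which $\affY^0$ acts by $\psi$.
Put
\[
	\frb_i^{\pm}(v)=\{f\in R[z]\mid x_i^{\pm}[f]v=0\}.
\]

\begin{lem}\label{lem:b}
\begin{enumerate}
\item
The set $\frb_i^{\pm}(v)$ is an ideal.
The algebra $\affY^0$ acts on the vectors $x_i^{\pm}[f]v$ by multiplying $f$ by the values of the $\ell$-weight $\psi A(i,z)^{\pm1}$.
\item
If $f^{\pm}\in\frb_i^{\pm}(v)$, then $\Res_uu^rf^+(u)f^-(u)\psi_i(u)$ kills $v$ for all $r\geq0$.
\item
The $\ell$-weight $\psi A(i,z)^{\pm1}$ is effective over $R'=R[z]/\frb_i^{\pm}(v_\psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
The action in (i) is given by (\ref{eq:hx}).
Since $p_{i,1}$ acts by $\psi(p_{i,1})\pm z$, the set $\frb_i^{\pm}(v)$ is an ideal.
Assertion (ii) follows from (\ref{eq:+-}).
By (i), the formula $X\otimes f\mapsto Xx_i^{\pm}[f]v_\psi$ gives a well-defined map on $(\affY/I)\otimes_{\affY^0}R'$.
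It is injective on $1\otimes R'$, which proves (iii).
\end{proof}

\begin{lem}\label{lem:bounded}
There is an integer $L$ such that, at every point of $Z$, each $\psi_i$ is a rational function of degree at most $L$.
The space $Z$ has finitely many irreducible components.
\end{lem}

\begin{proof}
Fix $i$.
By Proposition \ref{prop:growth}, there is a nonzero polynomial $\Phi$ with $\Phi(p_{i,1},\dots,p_{i,n})\in\fra$.
Put $L_n=n\deg\Phi$ and $L_j=2L_{j+1}+j$ for $0\leq j<n$.
Let $\psi$ be an effective $\ell$-weight over a field $K$.
Suppose that $\psi_i$ is not rational of degree at most $L_0$.

We construct signs $\sigma_j$ and ideals $\frb_j\subset K[z_1,\dots,z_j]$ with two properties.
First, $\frb_j$ contains no nonzero polynomial of degree at most $L_j$.
Second, $\psi\prod_{a\leq j}A(i,z_a)^{\sigma_a}$ is effective modulo $\frb_j$.
We start with $\frb_0=0$.
Given $\frb_j$, Lemma \ref{lem:b} (iii) provides a candidate for $\frb_{j+1}$ for each sign.
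Suppose that both candidates contain nonzero polynomials $f^{\pm}(z_1,\dots,z_j,z)$ of degree at most $L_{j+1}$.
Put
\[
	Q=f^+f^-\prod_{a\leq j}(z-z_a+\sigma_a\hbar).
\]
Apply Lemma \ref{lem:b} (ii) to $f^+\prod_{a\leq j}(z-z_a-\sigma_a\hbar)$ and $f^-$.
It shows that $\Res_zz^rQ\,\psi_i(z)$ lies in $\frb_j$ for all $r$.
This is a polynomial in $z_1,\dots,z_j$ of degree at most $L_j$, so it is zero.
Hence a nonzero coefficient of $Q$ with respect to $z_1,\dots,z_j$ multiplies $\psi_i(z)$ into a polynomial.
This contradicts our assumption, so one of the two signs works.

For $j=n$, the element $p_{i,r}$ takes the value $\psi(p_{i,r})+\sum_a\sigma_az_a^r$.
For $r=1,\dots,n$ these polynomials are algebraically independent, since their Jacobian is a nonzero multiple of the Vandermonde determinant.
So $\Phi$ gives a nonzero element of $\frb_n$ of degree at most $L_n$.
This is a contradiction.

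By Lemma \ref{lem:minimal}, the bound now holds at every minimal prime.
Rationality of degree at most $L$ is a closed condition, given by the vanishing of Hankel minors.
So the bound holds on all of $Z$.
The space of $\ell$-weights satisfying it is a continuous image of the affine space of monic numerators and denominators of degree $L$.
Hence it is Noetherian, and so is $Z$.
\end{proof}

\subsection{Clusters}

Let $d$ be the maximal transcendence degree over $\bbC$ of a point of $Z$.
It is finite by Lemma \ref{lem:bounded}.
Let $K\supset\bbC$ be an algebraically closed field.
We call a $K$-point $\psi$ of $Z$ generic if its transcendence degree is $d$.
Its kernel is then one of the finitely many minimal primes.

The nonzero restrictions of $\dv\psi$ to the cosets of $\Lambda$ are called the clusters of $\psi$.
The transcendence degree of $\psi$ is that of the field generated by the positions of its zeros and poles.
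So it depends only on the set of occupied cosets, and does not decrease when that set grows.
The differences between points of a cluster depend only on the kernel of $\psi$.
Together with Lemma \ref{lem:bounded}, this gives the following fact.
\begin{equation}\label{eq:bounded}
	\text{Clusters of generic points have bounded diameter and coefficients.}
\end{equation}

In what follows, we consider $\affY\otimes K$-modules killed by $\fra$.
A generic vector is an eigenvector of $\affY^0$ in such a module whose $\ell$-weight is generic.
Let $v$ be a generic vector of $\ell$-weight $\psi$.
The ideal $\frb_i^{\pm}(v)$ is nonzero.
Otherwise $\psi A(i,z)^{\pm1}$, with $z$ transcendental over $K$, would be a point of $Z$ of transcendence degree $d+1$.
Let $f_i^{\pm}(v)$ be the monic generator of this ideal.
By Lemma \ref{lem:b} (ii),
\begin{equation}\label{eq:poles}
	f_i^+(v)f_i^-(v)\psi_i \text{ is a polynomial.}
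\end{equation}
If $a$ is a root of $f_i^{\pm}(v)$, then
\[
	v'=x_i^{\pm}\big[f_i^{\pm}(v)/(z-a)\big]v
\]
is a nonzero eigenvector of $\ell$-weight $\psi A(i,a)^{\pm1}$.
We call this a move of sign $\pm$ at $(i,a)$.
The vector $v'$ is generic unless the move erases a cluster.
By (\ref{eq:poles}), a move of some sign exists at every pole.
Such a move does not change the order of that pole, because $\Delta$ has no constant term.
In particular it erases no cluster.

\begin{lem}\label{lem:move}
In this notation, $f_i^{\mp}(v')$ divides $(z-a)f_i^{\mp}(v)$.
It divides $f_i^{\mp}(v)$ if $a$ is a multiple root of $f_i^{\pm}(v)$ and a simple pole of $\psi_i$.
\end{lem}

\begin{proof}
By (\ref{eq:+-}), we have $x_i^{\mp}[f]v'=0$ provided that $f_i^{\mp}(v)$ divides $f$ and that $f\,f_i^{\pm}(v)\psi_i/(z-a)$ is a polynomial.
Both assertions now follow from (\ref{eq:poles}).
\end{proof}

Let $\{k,l,m\}=\{1,2,3\}$.
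We divide a coset of $\Lambda$ into the cosets of $\bbZ e_k$, and call them $k$-rows.
We order them so that $e_l$ goes up by one row and $e_m$ goes down by one row.
The three nonzero rows of $\Delta$ are, from top to bottom,
\begin{equation}\label{eq:rows}
	q_l(1-q_k), \quad -(1+q_k^{-1})(1-q_k), \quad q_m(1-q_k).
\end{equation}
In particular, no move changes the sum of the coefficients in a row.

\begin{lem}\label{lem:front}
Let $\nu$ be a cluster of a generic vector.
If the top nonzero $k$-row of $\nu$ contains a pole, then $\nu$ is a column.
\end{lem}

\begin{proof}
Let $b_1$ be such a pole, and make a move there, of sign $\sigma_1$.
The new cluster has one more row on top, namely $\sigma_1([b_1+e_l]-[b_1-e_m])$.
Let $b_2$ be the pole in this row, and continue in the same way.
We obtain points $b_j$ and signs $\sigma_j$, where $b_{j+1}=b_j-e_m$ if $\sigma_j=1$, and $b_{j+1}=b_j+e_l$ if $\sigma_j=-1$.

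The top row goes to infinity.
By (\ref{eq:bounded}), each fixed row is eventually zero.
Hence
\[
	\nu+\Delta\sum_{j\geq1}\sigma_j[b_j]=0,
\]
where the sum is finite in each row.
For $j\geq2$, the row of $b_j$ receives no contribution from $\nu$.
Dividing that row by $1-q_k$ and using (\ref{eq:rows}), we get
\[
	\sigma_{j-1}[b_{j-1}+e_l]+\sigma_{j+1}[b_{j+1}+e_m]=\sigma_j([b_j]+[b_j-e_k]).
\]
So $\sigma_{j-1}+\sigma_{j+1}=2\sigma_j$, and all the signs are equal.
Summing the geometric series, we get $\nu=C_l(b_1)$ if the sign is $-1$, and $\nu=C_m(b_1+e_m)$ if it is $1$.
\end{proof}

\begin{lem}\label{lem:columns}
Every cluster of a generic vector is a column.
\end{lem}

\begin{proof}
The coefficients of $\dv\psi$ add up to zero, and so do those of a column.
It is therefore enough to show that a cluster $\nu$ which is not a column has positive sum.
Suppose that its sum is at most zero.

By Lemma \ref{lem:front}, the top $1$-row and the top $3$-row of $\nu$ contain no pole.
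So both have positive sum.
Every cluster obtained from $\nu$ by moves meets these two rows.
Hence no move erases it, and by (\ref{eq:bounded}) only finitely many clusters can be obtained.
On the other hand, the moves in a sequence of constant sign give pairwise distinct clusters, since $\Delta$ is not a zero divisor.
So there is no infinite sequence of moves of constant sign in this coset.

Some $3$-row $\Pi$ has negative sum.
All its points have the same color $i$.
We make moves of sign $+$ on $\Pi$ as long as possible.
Thus we may assume that $f_i^+(v)$ has no root on $\Pi$.
Write $\Pi=\{b_j=b_0+je_3\mid j\in\bbZ\}$ with $\nu(b_j)=0$ for $j<0$.
Put $m_{-1}=0$ and
\[
	m_j=\max(0,\,m_{j-1}-\nu(b_j)).
\]
We claim that we can make $m_0$ moves of sign $-$ at $b_0$, then $m_1$ such moves at $b_1$, and so on.
Indeed, a move of sign $-$ at $b_{j-1}$ lowers the coefficient at $b_j$ by one.
So if $m_j>0$, then $b_j$ is a pole of order $m_j$ during the $j$-th stage.
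After $r<m_j$ moves at $b_j$, the polynomial $f_i^+$ vanishes at $b_j$ to order at most $r$, by Lemma \ref{lem:move}.
Then $f_i^-$ vanishes at $b_j$ by (\ref{eq:poles}), and one more move is possible.

We have $m_j\geq-\sum_{j'\leq j}\nu(b_{j'})$, which is positive for all large $j$.
So this sequence of moves is infinite, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

Let $v$ be a generic vector, and let $C_{k(p)}(\gamma_p)$ be its clusters.
We determine all moves of $v$.
A move in an unoccupied coset would give a generic vector with a cluster $\pm\Delta[\gamma]$.
This is not a column, by (\ref{eq:step}) and Lemma \ref{lem:type}.
A move at $\gamma$ in the coset of $C_k(\gamma_p)$ gives
\[
	C_k(\gamma_p)\pm\Delta[\gamma]=-(1-q_l)(1-q_m)\big([\gamma_p]\pm(1-q_k)[\gamma]\big).
\]
By Lemma \ref{lem:type} this is nonzero.
So it is a column by Lemma \ref{lem:columns}, and its type is $k$ by Lemma \ref{lem:type}.
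Thus the only possible moves are of sign $-$ at $\gamma_p$ and of sign $+$ at $\gamma_p-e_k$.
Both exist by (\ref{eq:poles}), and they shift the column by $e_k$ and $-e_k$.

All roots of $f_i^{\pm}(v)$ are simple.
Indeed, at a multiple root, Lemma \ref{lem:move} would show that the reverse move does not exist for $v'$.
Hence we can write
\[
	x_{i,r}^{\pm}v=\sum_aa^r\,x^{\pm}_{(i,a)}v,
\]
where $x^{\pm}_{(i,a)}v$ is a nonzero multiple of the result of the move at $(i,a)$.

\begin{lem}\label{lem:simple}
A generic vector generates a simple $\affY\otimes K$-module.
\end{lem}

\begin{proof}
The module is spanned by the vectors obtained from $v$ by words in the operators $x^{\pm}_{\gamma}$.
We decompose (\ref{eq:xx}) and (\ref{eq:+-}) according to $\ell$-weights.
This shows that operators belonging to different columns commute up to nonzero scalars.
It also shows that a move at $(i,a)$ followed by its reverse acts by $\pm\hbar^{-1}\Res_{u=a}\psi_i$, which is nonzero.
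So the vector obtained by a word depends, up to a nonzero scalar, only on the final positions of the columns.
Thus $\affY^0$ acts semisimply with one-dimensional eigenspaces, and each eigenvector generates the module.
\end{proof}

Now choose a minimal prime of transcendence degree $d$, and let $K$ be an algebraic closure of its residue field.
By Lemma \ref{lem:minimal}, there is a generic vector $v$ in a module killed by $I$.
Let $n_1,n_2$ be the numbers of its columns of types $1$ and $2$, and let $m_i$ be the number of its columns of type $3$ and color $i$.
Each $\psi_i$ has as many zeros as poles, which gives $2m_i=m_{i-1}+m_{i+1}$.
So all $m_i$ are equal to one number $n_3$.
Put $\bn=(n_1,n_2,n_3)$.
After some moves, we may assume that the columns of types $1$ and $2$ have color zero.

All shifts of the columns give points of $Z$.
These are Zariski dense in the family where the positions of the columns are arbitrary.
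Hence $d\geq n_1+n_2+Nn_3$.
Since the $\ell$-weight of $v$ has transcendence degree $d$, the positions $\xi_p$ of its columns are algebraically independent.

We form $M(\bn)$ with these $\xi_p$.
Its $\ell$-weights lie in $Z$, so it is killed by $\fra$.
Let $v'\in M(\bn)$ be the basis vector with the same $\ell$-weight as $v$.
It generates $M(\bn)$.
The pair $(v,v')$ is a generic vector in the direct sum of the two modules, so it generates a simple module by Lemma \ref{lem:simple}.
Both projections are then injective on it, and we obtain
\[
	(\affY\otimes K)v\cong M(\bn).
\]
The left-hand side is killed by $I$.
Therefore $I\subset I(\bn)$, and Proposition \ref{prop:key} is proved.
\qed

\end{document}
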